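\documentclass[10pt]{amsart}
\usepackage{amssymb,fullpage}

\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prob}[equation]{Problem}
\theoremstyle{remark}
\newtheorem{rmrk}[equation]{\bf Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\cc}{\mathfrak c}
\newcommand{\mm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A Converse to the Explicit Formula Bounds for $\GL(n)$}
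\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Explicit formulas bound the conductor of an L-function of large degree from below in terms of its Euler factors. For number fields these are the bounds of Odlyzko, Serre, Ihara and Tsfasman--Vl\u{a}du\c{t}, and examples of the right order of magnitude come from class field towers. We prove an unconditional converse for cusp forms on $\GL(n)$, valid in every large degree. The limiting distribution of the Satake parameters can be prescribed at all primes but one, at a cost in the conductor which has the same shape as the lower bound. For equidistributed Satake parameters, the resulting root conductors are within a factor $1.08$ of the lower bound implied by the Riemann hypothesis and archimedean temperedness. The proof uses a Kuznetsov trace formula in which every Kloosterman term vanishes.
\end{abstract}

\keywords{Explicit formula, analytic conductor, Satake parameters, Kuznetsov trace formula, Poincar\'e series, Whittaker functions}
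\maketitle
\tableofcontents

\section{\bf Introduction and Main Theorem}

Let $E$ be a totally complex number field of degree $n$ and discriminant $d_E$. Under the generalized Riemann hypothesis, the bound of Odlyzko and Serre (see \cite{Odl}) states that
$$|d_E|^{1/n}\;\ge\; 8\pi e^{\gamma}-o(1)\;=\;44.76\ldots-o(1),\qquad (n\to\infty).$$
Ihara \cite{Ih} and Tsfasman--Vl\u{a}du\c{t} \cite{TV} showed that the bound increases when $E$ has many primes of small norm. By the theorem of Golod and Shafarevich the order of magnitude is correct, and the towers of Hajir--Maire--Ramakrishna \cite{HMR} have $|d_E|^{1/n}<78.43$. Three questions have accompanied these results (see \cite{Odl}, \cite{TV}). How close is the constant to the truth? Which local behavior can occur? What happens in degrees, such as prime degrees, which a tower does not reach?

The same method applies to automorphic L-functions, as in the work of Mestre \cite{Mes}, Miller \cite{Mil} and Chenevier \cite{Che}. Zykin \cite{Zy} has also drawn attention to families of L-functions of growing degree. We now formulate the three questions for cusp forms.

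Let $\pi$ be a cuspidal automorphic representation of $\PGL(n,\A)$, where $\A$ is the adele ring of $\Q$. Suppose that $\pi$ has conductor $N$ and is spherical at $\infty$, so that
$$L(s,\pi_\infty)=\prod_{j=1}^n\Gamma_\R(s+\mu_j),\qquad \Gamma_\R(s)=\pi^{-s/2}\,\Gamma(s/2).$$
We normalize the {\it root analytic conductor} as it occurs in the explicit formula, namely
\begin{equation}\label{conductor}
\cc(\pi):=N^{1/n}\exp\Big(\frac1n\sum_{j=1}^n\Phi(\mu_j)\Big),\qquad
\Phi(\mu):=2\re\frac{\Gamma_\R'}{\Gamma_\R}\Big(\frac12+\mu\Big).
\end{equation}
For the zeta function of $E$ the same recipe gives $|d_E|^{1/n}/8\pi e^\gamma$. On this scale the Odlyzko--Serre bound is $1$, and the towers of \cite{HMR} give about $1.75$.

For $p\nmid N$, let $A_p(\pi)\in\SL(n,\C)$ be the Satake parameter, with eigenvalues $\alpha_1(p),\ldots,\alpha_n(p)$. The {\it Satake measure} $\nu_p(\pi)$ gives mass $1/n$ to each eigenvalue.

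Fix a prime $q$. Let $\mathcal F_n(q)$ be the set of cuspidal $\pi$ which are supercuspidal of depth zero at $q$ and spherical at all other places. These have conductor $q^n$. For each $p\ne q$, let $\nu_p$ be a probability measure on the unit circle $\T$ with bounded density $\rho_p$ relative to the Haar probability measure. We extend $\rho_p$ harmonically to the unit disc and put
\begin{equation}\label{defB}
D_p:=\sup_{|z|<1}\rho_p(z)=\|\rho_p\|_\infty,\qquad B:=\prod_{p\ne q}p^{\,D_p-1}.
\end{equation}
Suppose that $B<\infty$, and that $\pi_n\in\mathcal F_n(q)$ satisfy $\nu_p(\pi_n)\to\nu_p$ for all $p\neq q$. If the $\pi_n$ are tempered at $\infty$ and their L-functions satisfy the Riemann hypothesis, then the argument of \cite{TV} gives (see Appendix \ref{AppB})
\begin{equation}\label{lower}
\liminf_{n\to\infty}\;\cc(\pi_n)\;\ge\;\prod_{p\ne q}p^{\,\rho_p(p^{-1/2})-1}.
\end{equation}

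\begin{prob}{\bf (Inverse problem for the explicit formula)}\label{Problem}
Given the measures $\nu_p$, are there cusp forms $\pi_n$, one in every large degree $n$, with $\nu_p(\pi_n)\to\nu_p$ and with $\cc(\pi_n)$ bounded? How close can $\cc(\pi_n)$ come to \eqref{lower}?
\end{prob}

For fixed $n$, the distribution of Satake parameters as the conductor grows is well understood. The case $n=2$ is due to Sarnak \cite{Sar} and Serre \cite{Ser}. Quantitative results in higher rank were obtained by Shin--Templier \cite{ST} and Matz--Templier \cite{MT} with Arthur's trace formula. Orthogonality relations and large sieve inequalities for Hecke eigenvalues were proved with Poincar\'e series by Venkatesh \cite{Ven}, Blomer \cite{Bl} and Jana \cite{Ja}. The constants in these works depend on $n$, so they do not address Problem \ref{Problem}. For growing $n$, automorphic induction from class field towers yields examples of bounded root conductor, but only in degrees determined by the tower.

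\subsection{\bf Main Theorem}

We answer the first question of Problem \ref{Problem} affirmatively whenever $B$ is finite, and give an explicit bound for the second.

\begin{thm}{\bf (Main Theorem)}\label{Main}
Fix a prime $q$ and measures $\nu_p$ $(p\ne q)$ for which the product $B$ in \eqref{defB} is finite. Then for every sufficiently large $n$ there is a cusp form $\pi_n\in\mathcal F_n(q)$ such that, as $n\to\infty$,
$$\nu_p(\pi_n)\to\nu_p\ \text{ weakly for every } p\ne q,\qquad\quad \frac1n\sum_{j=1}^n|\re\mu_j(\pi_n)|\to0,$$
and
$$\boxed{\;\limsup_{n\to\infty}\;\cc(\pi_n)\;\le\;B+\frac{q}{8\pi}.\;}$$
The component of $\pi_n$ at $q$ may be taken to be any given depth zero supercuspidal representation of $\PGL(n,\Q_q)$.
\end{thm}

No unproved hypothesis is used. Taking $q=2$ and $\rho_p=1$, and noting that $1+\frac1{4\pi}=1.0795\ldots$, we obtain the following.

\begin{cor}\label{Cor1}
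For every large $n$ there is a cusp form $\pi_n$ on $\PGL(n)$ of conductor $2^n$ with $\cc(\pi_n)<1.08$. These forms can be chosen so that their Satake parameters equidistribute on $\T$ at every odd prime.
\end{cor}

For such a sequence the right side of \eqref{lower} equals $1$. The next corollary shows that every restriction on the limit measures disappears once the root conductor is allowed to grow.

\begin{cor}\label{Cor2}
Let $\nu_p$ $(p\ne q)$ be arbitrary probability measures on $\T$, and let $c_n\to\infty$, however slowly. Then there are $\pi_n\in\mathcal F_n(q)$ with $\cc(\pi_n)\le c_n$ for all large $n$ and $\nu_p(\pi_n)\to\nu_p$ for every $p\ne q$.
\end{cor}

\begin{rmrk}
Both bounds are built from the functions $\rho_p(p^{-s})$. The necessary condition \eqref{lower} evaluates them at $s=\frac12$, while the sufficient condition takes their suprema on $\re(s)>0$. For example, let $b_p\in\C$ satisfy $|b_p|\le\frac12$ and $\sum|b_p|\log p<\infty$, and take $\rho_p(z)=1+2\re(\overline{b_p}z)$. Then the Hecke eigenvalues satisfy $\frac1n\tr A_p(\pi_n)\to b_p$. Here $B=\prod p^{2|b_p|}$, and the lower bound is $\prod p^{2\re(b_p)/\sqrt p}$.
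\end{rmrk}

\begin{rmrk}
We do not close the gap between the two bounds, so the optimal constant in Problem \ref{Problem} remains undetermined. Ramification at $q$ is our means of excluding Eisenstein series, and we do not obtain the theorem in level one. Nothing is claimed about discriminants of number fields.
\end{rmrk}

Three difficulties arise when $n$ grows. We list them together with the way in which each is handled.

\vskip 6pt
$\bullet$ {\it Prescribing a Satake measure requires Hecke operators of degree about $n$ in each of $n$ variables, which leaves little room for error terms. We place the test function in a region where all Kloosterman terms vanish. To fit into this region, the $p$-adic test functions are built from Slater determinants whose highest weights lie close to a straight line.}

\vskip 6pt
$\bullet$ {\it The archimedean parameters stay bounded on average, so Stirling's formula does not determine the constant. We use a test function whose Whittaker transform contains the factor $L(s,\pi_\infty)$ and whose norm is essentially a power of a Bessel function. The mean of $\log\cc$ is then a derivative in $s$, which can be evaluated exactly.}

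\vskip 6pt
$\bullet$ {\it We do not assume the Ramanujan conjecture, and moments do not determine a measure on an annulus. We control non-tempered parameters by applying Jensen's formula to a high power of the Satake parameter, and similarly at $\infty$.}

\subsection{\bf Roadmap for the proof of the Main Theorem}

The trace formula is Theorem \ref{Trace}. It is applied with the test functions of Propositions \ref{padic} and \ref{arch}. The outcome is Proposition \ref{finite}, which treats finitely many primes and moments with a given accuracy.

To deduce Theorem \ref{Main}, apply Proposition \ref{finite} to the primes $p\le r$ other than $q$ and the first $r$ moments, with accuracy $1/r$. Let $r\to\infty$ sufficiently slowly with $n$. Parts (b) and (c) give the assertions about $\mu_j$ and $\cc(\pi_n)$. By \eqref{JS}, the measures $\nu_p(\pi_n)$ lie in a fixed compact annulus. By (b), each weak limit point is supported on $\T$. By (a), it has the same moments as $\nu_p$, and so it equals $\nu_p$. \qed

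\vskip 4pt
For Corollary \ref{Cor2}, replace $\nu_p$ by its $r^{th}$ Fej\'er mean if $p\le r$ and by Haar measure if $p>r$. Theorem \ref{Main} applies for each $r$, and we again let $r\to\infty$ slowly. \qed

\section{\bf Whittaker transforms and Poincar\'e series for $\PGL(n)$}

We fix notation and state the standard facts that will be needed.

\subsection{\bf Iwasawa coordinates}

Let $G=\PGL(n)$, let $U$ be the upper triangular unipotent subgroup, and let $K_v\subset G(\Q_v)$ be the standard maximal compact subgroup. Write $g\in\GL(n,\Q_v)$ as $g=u\diag(a_1,\ldots,a_n)k$ and put
$$h_{i,v}(g):=|a_i/a_n|_v.$$
This is a function on $G(\Q_v)$. For adelic $g$, set $h_i(g)=\prod_vh_{i,v}(g_v)$ and $|a_i(g)|=\prod_v|a_i|_v$. For an adelic row vector $x$, let $\|x\|$ be the product of the Euclidean norm at $\infty$ and the maximum norms at the primes. It is unchanged under scaling by $\Q^\times$. For the standard row vectors $e_i$ we have
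\begin{equation}\label{height}
\|e_ng\|=|a_n(g)|,\qquad \|e_ig\|\ge|a_i(g)|.
\end{equation}

Let $\psi$ be the standard character of $\Q\bs\A$, with $\psi_\infty(x)=e(x):=e^{2\pi ix}$. Put $\psi(u)=\psi(\sum u_{i,i+1})$ for $u\in U(\A)$. Let $\mathcal W_v$ be the space of smooth functions on $G(\Q_v)$ which have compact support modulo $U(\Q_v)$ and satisfy $f(ug)=\psi_v(u)f(g)$. It carries the $L^2$ norm of $U(\Q_v)\bs G(\Q_v)$. We call $f$ {\it spherical} if it is right $K_v$-invariant.

\subsection{\bf Cusp forms}

The cuspidal subspace of $L^2(G(\Q)\bs G(\A))$ is the orthogonal direct sum of the cuspidal representations. At the spherical places of such a representation we have the bounds of Jacquet--Shalika \cite{JS}:
\begin{equation}\label{JS}
p^{-1/2}<|\alpha_j(p)|<p^{1/2},\qquad |\re\mu_j|<\tfrac12.
\end{equation}

\subsection{\bf Whittaker transform at a prime}\label{secp}

Let $\mathcal R$ be the span of the irreducible characters $s_\lambda$ of $\SL(n,\C)$. We call its elements {\it multipliers at $p$}. By the Satake isomorphism, each $X\in\mathcal R$ defines a Hecke operator $T_X$, which acts on a spherical vector with Satake parameter $A$ by the scalar $X(A)$.

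For $A\in\SU(n)$, let $W_A$ be the spherical Whittaker function with $W_A(1)=1$. For spherical $f\in\mathcal W_p$, put $f^\#(A)=\int_{U\bs G}f\,\overline{W_A}$, where $U\bs UK_p$ has measure one. Shintani's formula \cite{Shi} shows that $f\mapsto f^\#$ is a bijection onto $\mathcal R$ with the following properties.

\vskip 3pt
$\bullet$ It is an isometry for the Haar probability measure $dA$ on $\SU(n)$.

$\bullet$ We have $(T_Xf)^\#=Xf^\#$.

$\bullet$ For dominant $\lambda$, the character $\overline{s_\lambda}$ corresponds to a function supported on $U\diag(p^{\lambda_1},\ldots,p^{\lambda_n})K_p$.

\vskip 3pt\noindent
Let $f_p^0$ be the function with transform $1$. The {\it spectral measure} of $f\ne0$ is the probability measure $d\mm_f=|f^\#|^2\,dA/\|f\|^2$.

\subsection{\bf Whittaker transform at infinity}\label{secinf}

For $x\in\R^n$, put $a(x)=\diag(e^{x_1},\ldots,e^{x_n})$ and $\Delta(x)=\exp\sum_i(\frac{n+1}2-i)x_i$. Haar measure on $\GL(n,\R)$ is $\Delta(x)^{-2}\,du\,dx\,dk$. We identify a function $F$ on $\R^n$ with
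$$f\big(u\,a(x)\,k\big)=\psi_\infty(u)\,\Delta(x)\,F(x).$$
Let $\one=(1,\ldots,1)$. Then the spherical elements of $\mathcal W_\infty$ correspond isometrically to $C_c^\infty(\R^n/\R\one)$.

For $\mu\in i\R^n$, let $\Psi_\mu$ correspond to the spherical Whittaker function with parameter $\mu$. It has polynomial growth on $\R^n$, it satisfies $\Psi_{\mu+i\kappa\one}(x)=e^{i\kappa\sum x_j}\Psi_\mu(x)$, and
\begin{equation}\label{Toda}
\Big(-\sum_{i=1}^n\frac{\partial^2}{\partial x_i^2}+8\pi^2\sum_{i=1}^{n-1}e^{2(x_i-x_{i+1})}\Big)\Psi_\mu=\Big(\sum_{j=1}^n|\mu_j|^2\Big)\Psi_\mu .
\end{equation}
Put $F^\#(\mu)=\int F\,\overline{\Psi_\mu}\,dx$. By the Whittaker--Plancherel theorem (see \cite[Chapter 15]{Wa}, \cite{GK}), there is a positive measure $d^*\mu$ on $i\R^n$, invariant under translation by $i\R\one$, such that $\|F\|^2=\int|F^\#|^2\,d^*\mu$. The same holds for functions on $\R^n/\R\one$, with $\mu$ restricted to the hyperplane $\sum\mu_j=0$. In both cases we define the spectral measure by $d\mm_F=|F^\#|^2\,d^*\mu/\|F\|^2$.

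A {\it multiplier at $\infty$ of type $r$} is a symmetric entire function $X$ on $\{\mu\in\C^n:\sum\mu_j=0\}$ with
$$|X(\mu)|\ll(1+|\mu|)^{C}e^{r|\re\mu|}$$
for some $C$, where $|\cdot|$ is the Euclidean norm. By the Paley--Wiener theorem \cite{EHO}, it is the spherical transform of a bi-$K_\infty$-invariant distribution supported in $K_\infty\{a(x):|x|\le r\}K_\infty$. Let $T_X$ denote the action of this distribution by right translation. Then $T_X$ acts on a spherical vector with parameter $\mu$ by $X(\mu)$, and $(T_Xf)^\#=Xf^\#$.

The number $a_i(g)$ is the distance from row $i$ of $g$ to the span of the later rows. It follows that {\it in passing from the support of $f$ to that of $T_Xf$, each $\log h_{i,\infty}$ moves by at most $2r$}.

\subsection{\bf The test function at $q$}

The depth zero supercuspidal representations of $G(\Q_q)$ are the representations $\tau$ compactly induced from $K_q$ by an irreducible cuspidal representation $\sigma$ of $\PGL(n,\F_q)$. They are irreducible, have conductor $q^n$, and satisfy $L(s,\tau)=1$ (see \cite{Ca}). Such $\sigma$ exist for all $n\ge2$, because a faithful character of $\F_{q^n}^\times/\F_q^\times$ is regular.

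Fix $\sigma$. It is generic, so we may choose a non-zero function $J$ in its Whittaker model for the character $x\mapsto\psi_q(x/q)$ of $\F_q$. Let $t_q=\diag(q^{1-n},\ldots,q^{-1},1)$. Define $f_q\in\mathcal W_q$ to be supported on $U(\Q_q)t_qK_q$, with
$$f_q(u\,t_q\,k)=\psi_q(u)\,J(k\bmod q).$$
The $K_q$-translates of $f_q$ span a copy of $\sigma$. By Frobenius reciprocity, its $G(\Q_q)$-translates span a copy of $\tau$. On the support of $f_q$ we have
\begin{equation}\label{suppq}
h_{i,q}=q^{\,n-i}.
\end{equation}

\subsection{\bf Poincar\'e series}

A {\it test function} is a product $f=\prod_vf_v$ with $f_v\in\mathcal W_v$, where $f_q$ is as above, $f_v$ is spherical for $v\ne q$, and $f_p=f_p^0$ for almost all $p$. Its Poincar\'e series is
$$\mathcal Pf(g):=\sum_{\gamma\in U(\Q)\bs G(\Q)}f(\gamma g).$$
Since $f$ has compact support modulo $U(\Q)$, the sum is locally finite, and $\mathcal Pf$ is smooth and compactly supported on $G(\Q)\bs G(\A)$. We give $U(\Q)\bs U(\A)$ measure one. The following use of a supercuspidal place is classical (compare \cite[Proposition 5.1]{Sha}).

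\begin{lem}\label{cusp}
The function $\mathcal Pf$ lies in the closed span of the $\pi\in\mathcal F_n(q)$ with $\pi_q\cong\tau$.
\end{lem}

\begin{proof}
Let $V$ be the unipotent radical of a proper parabolic subgroup, and fix $g\in G(\A)$ with $g_q=1$. Let the component of $f$ at $q$ vary in the copy of $\tau$ generated by $f_q$. Then $\int_{V(\Q)\bs V(\A)}\mathcal Pf(ug)\,du$ is a $V(\Q_q)$-invariant linear form on $\tau$, so it vanishes. Right translation at $q$ gives the same conclusion for every $g$. Hence $\mathcal Pf$ is cuspidal. A non-zero projection of $\mathcal Pf$ to a cuspidal $\pi$ is spherical away from $q$ and generates $\tau$ at $q$.
\end{proof}

\section{\bf A Kuznetsov trace formula without Kloosterman sums}

\subsection{\bf Geometric side}

For $\delta>0$, define
$$\Omega_\delta:=\Big\{g\in G(\A)\;:\;\log h_i(g)\ge\delta(n-i)-\frac{\delta n}3\ \text{ for } 1\le i<n\Big\}.$$
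The description of the relevant Weyl elements in the next proof can be found in Friedberg \cite{Fr}. Support conditions are also used to remove Kloosterman terms in \cite{Bl} and \cite{Ja}.

\begin{prop}\label{Geom}
If the test functions $f,f'$ are supported in $\Omega_\delta$, then $\langle\mathcal Pf,\mathcal Pf'\rangle=\langle f,f'\rangle$.
\end{prop}

\begin{proof}
Unfolding and the Bruhat decomposition give the absolutely convergent expansion
$$\langle\mathcal Pf,\mathcal Pf'\rangle=\sum_m\mathcal I_m,\qquad
\mathcal I_m=\int_{U_m(\Q)\bs G(\A)}f(mg)\,\overline{f'(g)}\,dg.$$
Here $m$ runs over the monomial matrices in $G(\Q)$, and $U_m=U\cap m^{-1}Um$. The identity contributes $\langle f,f'\rangle$.

Suppose that $m\ne1$ and $\mathcal I_m\ne0$. Let column $l$ of $m$ have its non-zero entry $t_l$ in row $w(l)$. Integrating first over $U_m(\Q)\bs U_m(\A)$, we see that $\psi(mum^{-1})=\psi(u)$ on $U_m(\A)$. If $w(l)<w(l+1)$, then the root subgroup in position $(l,l+1)$ lies in $U_m$, and this identity forces $w(l+1)=w(l)+1$ and $t_l=t_{l+1}$.

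Therefore $w(1),\ldots,w(n)$ breaks into increasing runs of consecutive integers, each run lying entirely below the preceding one. There are at least two runs, since $m$ is not scalar. Let the first run have length $i$ and the last have length $j$. Then
$$w(i)=n,\qquad w(n)=j,\qquad i+j\le n.$$
Thus $e_nm\in\Q^\times e_i$ and $e_nm^{-1}\in\Q^\times e_j$. By \eqref{height}, every $g\in\GL(n,\A)$ satisfies
$$|a_n(mg)|\ge|a_i(g)|,\qquad |a_n(g)|\ge|a_j(mg)|.$$
Hence $h_i(g)\,h_j(mg)\le1$. On the other hand, if $g$ and $mg$ both lie in $\Omega_\delta$, then
$$\log h_i(g)+\log h_j(mg)\ge\delta(2n-i-j)-\frac{2\delta n}3>0.$$
So the integrand of $\mathcal I_m$ vanishes identically, a contradiction.
\end{proof}

\subsection{\bf Spectral side}

If $X$ is a multiplier at $v\ne q$, we write $X(\pi)$ for its value at the parameter of $\pi_v$.

\begin{thm}{\bf (Exact trace formula)}\label{Trace}
Let $f\ne0$ be a test function supported in $\Omega_\delta$. There are weights $\omega(\pi)\ge0$ on $\{\pi\in\mathcal F_n(q):\pi_q\cong\tau\}$, with sum $1$, which have the following property. If $X$ is a multiplier at $v\ne q$ and $T_Xf$ is supported in $\Omega_\delta$, then
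$$\boxed{\;\sum_\pi\omega(\pi)X(\pi)=\int X\,d\mm_{f_v},\qquad \sum_\pi\omega(\pi)|X(\pi)|^2=\int|X|^2\,d\mm_{f_v}.\;}$$
\end{thm}

\begin{proof}
Let $\phi_\pi$ be the projection of $\mathcal Pf$ to $\pi$, and put $\omega(\pi)=\|\phi_\pi\|^2/\|f\|^2$. The weights have sum $1$ by Lemma \ref{cusp} and Proposition \ref{Geom}. The projection of $\mathcal PT_Xf=T_X\mathcal Pf$ to $\pi$ is $X(\pi)\phi_\pi$. Now apply Proposition \ref{Geom} to the pairs $(T_Xf,f)$ and $(T_Xf,T_Xf)$.
\end{proof}

The measures on the right are supported on tempered parameters, whether or not the cusp forms on the left are tempered.

\section{\bf The test function at a finite prime}

In this section $p\ne q$ and an integer $L\ge1$ are fixed, and we write $D=D_p$. Implied constants are independent of $n$. Put
$$\widehat\nu_p(\ell)=\int_\T z^\ell\,d\nu_p(z),\qquad Q_p(A)=\sum_{\ell=1}^L\Big|\frac1n\tr A^\ell-\widehat\nu_p(\ell)\Big|^2.$$

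\subsection{\bf Slater determinants}

\begin{lem}\label{Slater}
Let $\varphi_1,\ldots,\varphi_n\in L^2(\T)$ be orthonormal, and let $\Theta=(n!)^{-1/2}\det\big(\varphi_i(z_j)\big)$. Let $Y$ be an operator on $L^2(\T)$ of norm at most $1$, and let $Y^{(n)}$ be the sum of its actions on the $n$ variables. Then
$$\Big\|Y^{(n)}\Theta-\Big(\sum_{i=1}^n\langle Y\varphi_i,\varphi_i\rangle\Big)\Theta\Big\|^2\le n.$$
\end{lem}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto the span of the $\varphi_i$. The vector in question is the sum over $i$ of the determinants obtained from $\Theta$ on replacing $\varphi_i$ by $(1-\Pi)Y\varphi_i$. These are mutually orthogonal and have norm at most $1$.
\end{proof}

\subsection{\bf Choice of $f_p$}

\begin{prop}\label{padic}
For large $n$ there is a non-zero spherical $f_p\in\mathcal W_p$ with the following properties.

{\bf (a)} We have $\int Q_p\,d\mm_{f_p}\to0$ as $n\to\infty$.

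{\bf (b)} Let $X\in\mathcal R$ be a symmetric polynomial in the eigenvalues, of degree at most $n^{3/4}$ in each. Then on the support of $T_Xf_p$ we have
$$\log h_{i,p}=-(D-1)(n-i)\log p+\mathcal O(n^{3/4}).$$
\end{prop}

\begin{proof}
\underline{\bf Step 1: A polynomial on the unitary group.}
Let $M=\lceil Dn\rceil$. For $0\le m<M$, let $I_m$ be the arc from $e(m/M)$ to $e((m+1)/M)$. Then $n\nu_p(I_m)\le1$. For $1\le i\le n$, put $\zeta_i=e(m/M)$, where $m$ is the least index with $n\nu_p(I_0\cup\cdots\cup I_m)\ge i$. The $\zeta_i$ are distinct, and they become distributed according to $\nu_p$ as $n\to\infty$. The functions
$$\varphi_i(z)=M^{-1/2}\sum_{m=0}^{M-1}(z/\zeta_i)^m$$
are orthonormal. Expand their Slater determinant as
$$\Theta=\sum_\lambda c_\lambda\Theta_\lambda,\qquad \Theta_\lambda=(n!)^{-1/2}\det\big(z_j^{\lambda_i+n-i}\big),\qquad \sum_\lambda|c_\lambda|^2=1.$$
Put $P=\sum c_\lambda s_\lambda$, where $s_\lambda=\Theta_\lambda/\Theta_0$ is now a character of the unitary group $\mathrm U(n)$. By Weyl's integration formula, $|\Theta|^2$ is the density of the eigenvalues under $|P|^2dA$.

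Apply Lemma \ref{Slater} to multiplication by $z^\ell$. Since $\langle z^\ell\varphi_i,\varphi_i\rangle=(1-\ell/M)\zeta_i^\ell$, we obtain
\begin{equation}\label{moments}
\int_{\mathrm U(n)}Q_p\,|P|^2\,dA\to0.
\end{equation}

\vskip 4pt\noindent
\underline{\bf Step 2: Straightening the highest weights.}
Let $N_\lambda(m)=\#\{i:\lambda_i+n-i<m\}$ for $0\le m\le M$. Apply Lemma \ref{Slater} to the projection $Y$ onto the span of $1,z,\ldots,z^{m-1}$. Here $Y^{(n)}\Theta_\lambda=N_\lambda(m)\Theta_\lambda$ and $\langle Y\varphi_i,\varphi_i\rangle=m/M$, so
$$\sum_\lambda|c_\lambda|^2\Big|N_\lambda(m)-\frac{mn}M\Big|^2\le n.$$
Discard each $\lambda$ for which $|N_\lambda(m)-mn/M|>n^{3/4}$ at some multiple $m$ of $\lceil n^{3/4}\rceil$. There are $\mathcal O(n^{1/4})$ such $m$, so the discarded $|c_\lambda|^2$ have sum $\mathcal O(n^{-1/4})$. Since $Q_p\le4L$ on $\mathrm U(n)$, the remaining polynomial, which we again call $P$, satisfies \eqref{moments} and $\|P\|\to1$.

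For the remaining $\lambda$, monotonicity gives $N_\lambda(m)=mn/M+\mathcal O(n^{3/4})$ for all $m$. At $m=\lambda_i+n-i$ we have $N_\lambda(m)=n-i$. It follows that
\begin{equation}\label{straight}
\lambda_i-\lambda_j=(D-1)(j-i)+\mathcal O(n^{3/4}),\qquad(1\le i,j\le n).
\end{equation}

\vskip 4pt\noindent
\underline{\bf Step 3: Removing the center.}
A Haar distributed element of $\mathrm U(n)$ can be written as $e^{i\theta}A$, with $\theta\in[0,2\pi/n]$ and $A\in\SU(n)$ independent and uniformly distributed. We have $Q_p(A)=Q_p(e^{i\theta}A)+\mathcal O(1/n)$. By \eqref{moments} and Fubini's theorem, there is a $\theta$ for which $P_\theta(A):=P(e^{i\theta}A)$ is non-zero on $\SU(n)$ and
$$\int_{\SU(n)}Q_p\,|P_\theta|^2\,dA=o\big(\|P_\theta\|^2\big).$$
Define $f_p$ by $f_p^\#=P_\theta$. This proves (a).

For (b), the polynomial $X$ is a combination of Schur polynomials all of whose weights have entries in $[0,n^{3/4}]$. The highest weight of any constituent of $Xs_\lambda$ is $\lambda$ plus one of these weights. Hence all constituents of $XP_\theta$ satisfy \eqref{straight}. That condition is preserved on passing to the dual representation, so (b) follows from Section \ref{secp}.
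\end{proof}

\section{\bf The test function at infinity}

\subsection{\bf The Gaussian Hecke operator}

Fix $y>0$. Let $x^0\in\R^n$ have coordinates $x_i^0=-i\log y$, and write $\xi=x-x^0$. For $s>0$, define
\begin{equation}\label{Fs}
F_s(x):=\exp\big(s\xi_1-\pi e^{2\xi_1}\big)\prod_{i=2}^n\exp\big(s\xi_i-\pi e^{2\xi_i}-\pi y^2e^{-2\xi_i}\big).
\end{equation}
This is a specialization of the kernel of the Baxter operator for the Toda chain, which goes back to Pasquier--Gaudin \cite{PG}. The next identity, and its interpretation as a Hecke operator, are due to Gerasimov--Lebedev--Oblezin \cite{GLO}. We include the proof because the normalization matters for us.

\begin{lem}\label{Baxter}
For $s>0$ and $\mu\in i\R^n$,
$$\int_{\R^n}F_s(x)\Psi_\mu(x)\,dx=2^{-n}\,\Psi_\mu(x^0)\prod_{j=1}^n\Gamma_\R(s+\mu_j).$$
\end{lem}

\begin{proof}
Consider the operator
$$\mathcal H_sW(g)=\int_{\GL(n,\R)}W(gh)\,|\det h|^{s+\frac{n-1}2}\,e^{-\pi\tr(h\,{}^th)}\,dh.$$
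Take $g=a(x^0)$ and write $gh=u\,a(x)\,k$. Then
$$\tr(h\,{}^th)=\sum_ie^{2\xi_i}+\sum_{i<j}u_{ij}^2\,e^{2(x_j-x_i^0)}.$$
The Gaussian integral over $u$ against $\psi_\infty(u)$ equals
$$\prod_{i<j}e^{x_i^0-x_j}\cdot\exp\Big(-\pi\sum_{i<n}e^{2(x_i^0-x_{i+1})}\Big).$$
Here $e^{2(x_i^0-x_{i+1})}=y^2e^{-2\xi_{i+1}}$, and
$$\Delta(x)^{-1}\,e^{\frac{n-1}2\sum\xi_i}\prod_{i<j}e^{x_i^0-x_j}=\Delta(x^0).$$
So for the Whittaker function $W_\mu$ attached to $\Psi_\mu$, we find $\mathcal H_sW_\mu(a(x^0))=\Delta(x^0)\int F_s\Psi_\mu\,dx$.

Now make the same computation with the trivial character in place of $\psi_\infty$. It shows that the integrals converge absolutely, and that the power function $u\,a(x)\,k\mapsto\Delta(x)e^{\sum\mu_jx_j}$ is an eigenfunction of $\mathcal H_s$ with eigenvalue
$$\prod_j\int_\R e^{(s+\mu_j)\xi-\pi e^{2\xi}}\,d\xi=2^{-n}\prod_j\Gamma_\R(s+\mu_j).$$
The kernel of $\mathcal H_s$ is bi-invariant under $\mathrm O(n)$. By uniqueness of spherical functions, $W_\mu$ is an eigenfunction with the same eigenvalue.
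\end{proof}

\subsection{\bf The mean value of the conductor}

\begin{prop}\label{mean}
We have
$$\int\sum_{j=1}^n\Phi(\mu_j)\,d\mm_{F_{1/2}}(\mu)\;\le\;n\log\Big(y+\frac1{8\pi}\Big)+\mathcal O_y(1).$$
\end{prop}

\begin{proof}
Let $K_s$ denote the modified Bessel function. We compute $\|F_s\|^2$ once from \eqref{Fs}, and once by Lemma \ref{Baxter} and the Plancherel theorem. This gives
$$\frac{\Gamma(s)}{2(2\pi)^s}\Big(y^sK_s(4\pi y)\Big)^{n-1}
=4^{-n}\int_{i\R^n}\prod_{j=1}^n\big|\Gamma_\R(s+\mu_j)\big|^2\,|\Psi_\mu(x^0)|^2\,d^*\mu .$$
Take the logarithmic derivative at $s=\frac12$. We may differentiate under the integral, since by Stirling's formula the derivative of the integrand for $\frac14\le s\le\frac34$ is bounded by a multiple of the integrand at $s=1$. We obtain
$$\int\sum_j\Phi(\mu_j)\,d\mm_{F_{1/2}}=(n-1)\Big(\log y+\frac{\partial}{\partial s}\log K_s(4\pi y)\Big|_{s=\frac12}\Big)+\mathcal O(1).$$
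Let $E_1(z)=\int_z^\infty e^{-t}\,dt/t$. By \cite[\S10.38 and \S6.8]{DLMF}, for $z>0$ we have
$$\frac{\partial}{\partial s}\log K_s(z)\Big|_{s=\frac12}=e^{2z}E_1(2z)<\log\Big(1+\frac1{2z}\Big).$$
The choice $z=4\pi y$ completes the proof.
\end{proof}

\subsection{\bf Choice of $f_\infty$}

The function $F_{1/2}$ does not have compact support, and $\sum\Phi(\mu_j)$ is not a multiplier. To remedy the second point, fix $\eta>0$ and let
$$\Lambda(\mu)=\beta(\mu)-\eta\mu^2$$
be the entire function constructed in Lemma \ref{majorant}. Then $\sum_j\Lambda(\mu_j)$ is a multiplier whose type is independent of $n$.

\begin{prop}\label{arch}
There is a constant $C_y$, depending only on $y$, with the following property. For large $n$, there is a non-zero spherical $f_\infty\in\mathcal W_\infty$ such that
$$\frac1n\int\sum_{j=1}^n\Lambda(\mu_j)\,d\mm_{f_\infty}\le\log\Big(y+\frac1{8\pi}\Big)+C_y\,\eta,$$
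and $\big|\log h_{i,\infty}-(n-i)\log y\big|\le4\sqrt n$ on its support.
\end{prop}

\begin{proof}
Fix a smooth $\chi:\R\to[0,1]$ which is supported in $[-2,2]$ and equals $1$ on $[-1,1]$. Put
$$F(x)=F_{1/2}(x)\prod_{i=1}^n\chi\big(\xi_i/\sqrt n\big).$$
Each factor in \eqref{Fs} decays at least exponentially, so $\|F-F_{1/2}\|^2\ll_y ne^{-\sqrt n}\,\|F_{1/2}\|^2$. Hence the total variation distance between $\mm_F$ and $\mm_{F_{1/2}}$ tends to zero. On the imaginary axis $\beta$ is bounded and $\beta\le\Phi+\eta$. Proposition \ref{mean} therefore gives
\begin{equation}\label{betamean}
\frac1n\int\sum_j\beta(\mu_j)\,d\mm_F\le\log\Big(y+\frac1{8\pi}\Big)+\eta+o(1).
\end{equation}

The function $F$ is a product of real functions of the separate variables $\xi_i$. We have $\|\partial_iF\|\ll_y\|F\|$, and the $\partial_iF$ are mutually orthogonal. Under the measure $F^2dx/\|F\|^2$ the $\xi_i$ are independent, and the means of $e^{2\xi_i}$ $(i\ge1)$ and $e^{-2\xi_i}$ $(i\ge2)$ are $\mathcal O_y(1)$. From \eqref{Toda} and the identity $\sum_i\partial_i\Psi_\mu=(\sum_j\mu_j)\Psi_\mu$, we deduce that
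\begin{equation}\label{energy}
\int\sum_j|\mu_j|^2\,d\mm_F\ll_y n,\qquad\int\Big|\sum_j\mu_j\Big|^2d\mm_F\ll_y n.
\end{equation}

It remains to remove the center. Write $\mu=\mu'+i\kappa\one$ with $\sum\mu_j'=0$. By \eqref{energy} we have $\int\kappa^2\,d\mm_F\ll_y1/n$. Moreover $\sum|\mu_j'|^2\le\sum|\mu_j|^2$, and $\beta$ is Lipschitz on the imaginary axis. Thus \eqref{betamean} and \eqref{energy} give, for large $n$,
$$\frac1n\int\sum_j\Lambda(\mu_j')\,d\mm_F\le\log\Big(y+\frac1{8\pi}\Big)+C_y\,\eta.$$
Conditionally on $\kappa$, the distribution of $\mu'$ is the spectral measure of
$$F^\kappa(x)=\int_\R F(x+c\one)\,e^{-i\kappa\sum_j(x_j+c)}\,dc\;\in\;C_c^\infty(\R^n/\R\one),$$
because $(F^\kappa)^\#(\mu')$ is a constant multiple of $F^\#(\mu'+i\kappa\one)$. So some non-zero $F^\kappa$ satisfies the required inequality, and we let $f_\infty$ correspond to it. On its support $|\xi_i-\xi_n|\le4\sqrt n$, which is the last assertion.
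\end{proof}

\section{\bf Extracting a cusp form from the trace formula}

\subsection{\bf Finitely many primes and moments}

We measure the failure of temperedness by
$$\mathcal N_p(\pi)=\frac1n\sum_{j=1}^n\big|\log|\alpha_j(p)|\big|,\qquad \mathcal N_\infty(\pi)=\frac1n\sum_{j=1}^n|\re\mu_j|.$$

\begin{prop}\label{finite}
Assume that $B<\infty$. Fix a finite set $S$ of primes not containing $q$, an integer $L\ge1$, and $\varepsilon>0$. For all large $n$ and every choice of $\tau$, there is a $\pi\in\mathcal F_n(q)$ with $\pi_q\cong\tau$ such that

{\bf (a)} $\big|\frac1n\tr A_p(\pi)^\ell-\widehat\nu_p(\ell)\big|\le\varepsilon$ for $p\in S$ and $1\le\ell\le L$;

{\bf (b)} $\mathcal N_v(\pi)\le\varepsilon$ for $v\in S\cup\{\infty\}$;

{\bf (c)} $\cc(\pi)\le B+\frac q{8\pi}+\varepsilon$.
\end{prop}

\begin{proof}
Fix $\delta,\eta>0$ and put $y=e^\delta B/q$. Let $f$ be the test function whose components are given by Proposition \ref{padic} for $p\in S$, by Proposition \ref{arch} at $\infty$, and by $f_p^0$ for $p\notin S\cup\{q\}$. Implied constants may depend on all the fixed data, but not on $n$ or $\tau$.

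\vskip 4pt\noindent
\underline{\bf Step 1: Checking the supports.}
Let $k=\lfloor n^{1/4}\rfloor$ and $\theta\in[0,1]$. At $p\in S$ we use the multipliers
$$\frac1n\tr A^\ell-\widehat\nu_p(\ell)\quad(1\le\ell\le L),\qquad\quad X_{p,\theta}(A)=\det\big(1+e(\theta)A^k\big).$$
At $\infty$ we use
$$\frac1n\sum_j\Lambda(\mu_j),\qquad\quad X_{\infty,\theta}(\mu)=\prod_j\big(1+e(\theta)e^{k\mu_j}\big).$$
The last of these has type $k\sqrt n\le n^{3/4}$. Let $X$ be $1$ or one of these multipliers. We combine \eqref{suppq}, Propositions \ref{padic}(b) and \ref{arch}, and the last statement of Section \ref{secinf}. On the support of $T_Xf$ they give
\begin{align*}
\log h_i&\ge(n-i)\Big(\log q+\log y-\sum_{p\in S}(D_p-1)\log p\Big)-\mathcal O(n^{3/4})\\
&\ge\delta(n-i)-\mathcal O(n^{3/4}).
\end{align*}
For large $n$ all these supports lie in $\Omega_\delta$, so Theorem \ref{Trace} applies. We write $\mathbb E$ for the average over $\pi$ with the weights $\omega(\pi)$.

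\vskip 4pt\noindent
\underline{\bf Step 2: Bounding the non-tempered parameters.}
Put $z_j=\alpha_j(p)^k$ if $v=p$, and $z_j=e^{k\mu_j}$ if $v=\infty$. In either case $\prod z_j=1$. By Jensen's formula and the concavity of the logarithm,
$$kn\,\mathcal N_v(\pi)=2\sum_j\log^+|z_j|=\int_0^1\log|X_{v,\theta}(\pi)|^2\,d\theta\le\log\int_0^1|X_{v,\theta}(\pi)|^2\,d\theta.$$
On tempered parameters $|X_{v,\theta}|\le2^n$. Theorem \ref{Trace} therefore gives $\mathbb E\,|X_{v,\theta}|^2\le4^n$. Using concavity once more, we find
$$\mathbb E\,\mathcal N_v\le\frac{\log4}k.$$

\vskip 4pt\noindent
\underline{\bf Step 3: Choosing $\pi$.}
Define
$$\mathcal E(\pi)=\sum_{p\in S}Q_p\big(A_p(\pi)\big)+\sum_{v\in S\cup\{\infty\}}\mathcal N_v(\pi),\qquad
\mathcal J(\pi)=\frac1n\sum_j\re\Lambda(\mu_j).$$
By Theorem \ref{Trace}, Proposition \ref{padic}(a) and Step 2, we have $\mathbb E\,\mathcal E\le\varepsilon_n^2$ for some positive sequence $\varepsilon_n\to0$. By Theorem \ref{Trace} and Proposition \ref{arch},
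$$\mathbb E\,\mathcal J\le\mathcal J_0:=\log\Big(y+\frac1{8\pi}\Big)+C_y\,\eta.$$
Hence there is a $\pi$ with
$$\mathcal J(\pi)+\varepsilon_n^{-1}\mathcal E(\pi)\le\mathcal J_0+\varepsilon_n.$$
Now $\mathcal E\ge0$. Also $\mathcal J$ is bounded below independently of $n$, by \eqref{JS} and Lemma \ref{majorant}. Therefore $\mathcal E(\pi)\ll\varepsilon_n$, which proves (a) and (b), and $\mathcal J(\pi)\le\mathcal J_0+\varepsilon_n$.

Finally, \eqref{conductor} and Lemma \ref{majorant} give
\begin{align*}
\log\cc(\pi)&\le\log q+\mathcal J(\pi)+2\eta+C\,\mathcal N_\infty(\pi)\\
&\le\log\Big(e^\delta B+\frac q{8\pi}\Big)+(C_y+2)\,\eta+o(1).
\end{align*}
Part (c) follows on choosing first $\delta$ and then $\eta$ sufficiently small.
\end{proof}

\appendix

\section{\bf An entire majorant}

\begin{lem}\label{majorant}
Let $\eta>0$. There are a real even function $b\in C_c^\infty(\R)$ and a constant $C$ with the following properties. Put
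$$\beta(\mu)=\int_\R b(x)e^{\mu x}\,dx,\qquad \Lambda(\mu)=\beta(\mu)-\eta\mu^2.$$
Then $\beta(it)\le\Phi(it)+\eta$ for $t\in\R$. In the strip $|\re\mu|<\frac12$, the function $\re\Lambda$ is bounded below and
$$\Phi(\mu)\le\re\Lambda(\mu)+2\eta+C\,|\re\mu|.$$
\end{lem}

\begin{proof}
Let $t$ denote the imaginary part of $\mu$. We have $\Phi(\mu)=\re\frac{\Gamma'}\Gamma(\frac14+\frac\mu2)-\log\pi$. Since $\re\frac{\Gamma'}\Gamma(z)\le\re\frac{\Gamma'}\Gamma(z+1)$ for $\re z>0$, Stirling's formula gives $\Phi(\mu)\le\log(2+|t|)+\mathcal O(1)$ in the strip. Also $\Phi(it)$ is even and tends to $\infty$ with $|t|$.

Choose $t_0$ such that $0\le\Phi(it)\le\eta t^2$ for $|t|\ge t_0$. Let $\Phi_0$ be an even continuous function of compact support which equals $\Phi(it)$ for $|t|\le t_0$ and lies between $0$ and $\Phi(it)$ elsewhere. Fourier transforms of functions in $C_c^\infty(\R)$ are dense in $C_0(\R)$. So we may choose $b$ with $|\beta(it)-\Phi_0(t)|\le\eta$ for all $t$. On the imaginary axis we then have $\beta\le\Phi+\eta$ and $\Phi\le\Lambda+\eta$.

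In the strip $\beta$ is bounded, so $\re\Lambda=\eta t^2+\mathcal O(1)$. Thus the continuous function $\Phi-\re\Lambda$ is bounded above, and tends to $-\infty$ uniformly as $|t|\to\infty$. It is at most $\eta$ on the axis, and hence at most $2\eta$ in some narrower strip. The last inequality follows for large enough $C$.
\end{proof}

\section{\bf The lower bound from the explicit formula}\label{AppB}

For completeness we prove \eqref{lower}. The argument is the standard one of \cite{Mes} and \cite{TV}, and it is not used in the proof of Theorem \ref{Main}.

Let $\pi=\pi_n$, and write $\mu_j=it_j$ with $t_j$ real. Apply the explicit formula to the function $(1-|x|/R)_+$. Its Fourier transform is $2\pi k_R$, where
$$k_R(t)=\frac{2\sin^2(Rt/2)}{\pi Rt^2}$$
is a probability density. Under the Riemann hypothesis the sum over zeros is non-negative. Since $L(s,\pi_q)=1$, we get
$$\log N+\sum_{j=1}^n\int_\R\Phi(it_j+it)\,k_R(t)\,dt\;\ge\;2\re\sum_{p\ne q}\sum_{\ell\ge1}\frac{\tr A_p(\pi)^\ell\,\log p}{p^{\ell/2}}\Big(1-\frac{\ell\log p}R\Big)_+.$$
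The derivative of $\Phi(it)$ is $\mathcal O(1/(1+|t|))$. Hence $\Phi(it_j+it)-\Phi(it_j)\ll\log(1+|t|)$, uniformly in $t_j$. The left side is therefore $n\log\cc(\pi)+\mathcal O(n\log R/R)$ for $R\ge2$.

Divide by $n$ and let $n\to\infty$. The sum on the right is finite, and $\frac1n\tr A_p(\pi_n)^\ell\to\widehat\nu_p(\ell)$ by weak convergence and \eqref{JS}. Next, $D_p-\rho_p$ is non-negative with integral $D_p-1$, so $|\widehat\nu_p(\ell)|\le D_p-1$ for $\ell\ge1$. As $B<\infty$, we may let $R\to\infty$ by dominated convergence. This gives
$$\liminf_{n\to\infty}\;\log\cc(\pi_n)\ge\sum_{p\ne q}\log p\cdot2\re\sum_{\ell\ge1}\frac{\widehat\nu_p(\ell)}{p^{\ell/2}}=\sum_{p\ne q}\big(\rho_p(p^{-1/2})-1\big)\log p,$$
which is \eqref{lower}. \qed

\begin{thebibliography}{DLMF}

\bibitem[Bl]{Bl} V. Blomer, {\it Density theorems for $\GL(n)$}, Invent. Math. {\bf 232} (2023).

\bibitem[Ca]{Ca} H. Carayol, {\it Repr\'esentations cuspidales du groupe lin\'eaire}, Ann. Sci. \'Ecole Norm. Sup. {\bf 17} (1984).

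\bibitem[Ch]{Che} G. Chenevier, {\it An automorphic generalization of the Hermite--Minkowski theorem}, Duke Math. J. {\bf 169} (2020).

\bibitem[DLMF]{DLMF} {\it NIST Digital Library of Mathematical Functions}.

\bibitem[EHO]{EHO} M. Eguchi, M. Hashizume and K. Okamoto, {\it The Paley--Wiener theorem for distributions on symmetric spaces}, Hiroshima Math. J. {\bf 3} (1973).

\bibitem[Fr]{Fr} S. Friedberg, {\it Poincar\'e series for $\GL(n)$: Fourier expansion, Kloosterman sums, and algebreo-geometric estimates}, Math. Z. {\bf 196} (1987).

\bibitem[GLO]{GLO} A. Gerasimov, D. Lebedev and S. Oblezin, {\it Baxter operator and Archimedean Hecke algebra}, Comm. Math. Phys. {\bf 284} (2008).

\bibitem[GK]{GK} D. Goldfeld and A. Kontorovich, {\it On the determination of the Plancherel measure for Lebedev--Whittaker transforms on $\GL(n)$}, Acta Arith. {\bf 155} (2012).

\bibitem[HMR]{HMR} F. Hajir, C. Maire and R. Ramakrishna, {\it Cutting towers of number fields}, Ann. Math. Qu\'ebec {\bf 45} (2021).

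\bibitem[Ih]{Ih} Y. Ihara, {\it How many primes decompose completely in an infinite unramified Galois extension of a global field?}, J. Math. Soc. Japan {\bf 35} (1983).

\bibitem[JS]{JS} H. Jacquet and J. Shalika, {\it On Euler products and the classification of automorphic representations I}, Amer. J. Math. {\bf 103} (1981).

\bibitem[Ja]{Ja} S. Jana, {\it Applications of analytic newvectors for $\GL(n)$}, Math. Ann. {\bf 380} (2021).

\bibitem[MT]{MT} J. Matz and N. Templier, {\it Sato--Tate equidistribution for families of Hecke--Maass forms on $\SL(n,\R)/\mathrm{SO}(n)$}, Algebra Number Theory {\bf 15} (2021).

\bibitem[Me]{Mes} J.-F. Mestre, {\it Formules explicites et minorations de conducteurs de vari\'et\'es alg\'ebriques}, Compositio Math. {\bf 58} (1986).

\bibitem[Mi]{Mil} S. D. Miller, {\it The highest lowest zero and other applications of positivity}, Duke Math. J. {\bf 112} (2002).

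\bibitem[Od]{Odl} A. M. Odlyzko, {\it Bounds for discriminants and related estimates for class numbers, regulators and zeros of zeta functions: a survey of recent results}, S\'em. Th\'eor. Nombres Bordeaux {\bf 2} (1990).

\bibitem[PG]{PG} V. Pasquier and M. Gaudin, {\it The periodic Toda chain and a matrix generalization of the Bessel function recursion relations}, J. Phys. A {\bf 25} (1992).

\bibitem[Sa]{Sar} P. Sarnak, {\it Statistical properties of eigenvalues of the Hecke operators}, in: Analytic number theory and Diophantine problems, Progr. Math. {\bf 70}, Birkh\"auser, 1987.

\bibitem[Se]{Ser} J.-P. Serre, {\it R\'epartition asymptotique des valeurs propres de l'op\'erateur de Hecke $T_p$}, J. Amer. Math. Soc. {\bf 10} (1997).

\bibitem[Sha]{Sha} F. Shahidi, {\it A proof of Langlands' conjecture on Plancherel measures; complementary series for $p$-adic groups}, Ann. of Math. {\bf 132} (1990).

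\bibitem[ST]{ST} S. W. Shin and N. Templier, {\it Sato--Tate theorem for families and low-lying zeros of automorphic L-functions}, Invent. Math. {\bf 203} (2016).

\bibitem[Shi]{Shi} T. Shintani, {\it On an explicit formula for class-1 ``Whittaker functions'' on $\GL_n$ over $P$-adic fields}, Proc. Japan Acad. {\bf 52} (1976).

\bibitem[TV]{TV} M. A. Tsfasman and S. G. Vl\u{a}du\c{t}, {\it Infinite global fields and the generalized Brauer--Siegel theorem}, Mosc. Math. J. {\bf 2} (2002).

\bibitem[Ve]{Ven} A. Venkatesh, {\it Large sieve inequalities for $\GL(n)$-forms in the conductor aspect}, Adv. Math. {\bf 200} (2006).

\bibitem[Wa]{Wa} N. R. Wallach, {\it Real reductive groups II}, Academic Press, 1992.

\bibitem[Zy]{Zy} A. Zykin, {\it Uniform distribution of zeroes of L-functions of modular forms}, arXiv:1412.2990.

\end{thebibliography}

\end{document}
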